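\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{corol}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}
\newtheorem{Not}[subsection]{Notation}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OOO}{{\mathcal O}}
\newcommand{\SSS}{{\mathcal S}}
\numberwithin{equation}{section}

\title{The Optimal Exponent in Demailly's Vanishing Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a nef vector bundle and $L$ an ample line bundle on a
projective manifold of dimension $n$, and let $u$ be a partition of
length $h$. Demailly asked for the least exponent $l$ from which on
$H^{p,q}(X,\SSS_uE\otimes(\det E)^l\otimes L)$ vanishes for $p+q>n$,
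and suggested the value $h+\min\{n-p,n-q\}$. We show that this value
is the exact answer when $|p-q|\geq hn/(h+1)$, and that it is too large
when $p=q$. For arbitrary tensor powers of globally generated bundles
we find the exact exponent in every bidegree: it is $n-q$.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\CC$. The letter $X$ stands for a smooth projective
variety of dimension $n\geq1$, $E$ for a nef vector bundle of rank $e$
on $X$, and $L$ for an ample line bundle. For a vector bundle $N$ we
write $H^{p,q}(X,N)=H^q(X,\Omega^p_X\otimes N)$. The Schur functor of a
partition $u$ is $\SSS_u$, and $[x]$ is the integral part of $x$.

We study the groups
\begin{equation}\label{group}
H^{p,q}(X,\SSS_uE\otimes(\det E)^l\otimes L),\qquad
0\leq p,q\leq n,\quad p+q>n.
\end{equation}

\begin{Def}
For $h\geq1$, let $l(n,p,q,h)$ be the least integer $l_0\geq0$ such
that \eqref{group} vanishes for all $X,E,L$, all $l\geq l_0$ and all
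partitions $u$ of length at most $h$. We put
$$A(n,p,q)=\sup_{h\geq1}\ \bigl(l(n,p,q,h)-h\bigr).$$
\end{Def}

Demailly posed the problem of finding the best exponent, and suggested
the value $h+\min\{n-p,n-q\}$, see \cite{D1}, \cite{D2}.

\begin{thm}\label{main}
Let $d=\min\{n-p,n-q\}$. Then $l(n,p,q,h)\leq h+d$, and
\begin{align*}
&1)\quad l(n,p,q,h)=h+d&&\mbox{if }\ |p-q|\geq \frac{hn}{h+1},\\
&2)\quad l(n,p,q,h)\leq h+d-1&&\mbox{if }\ p=q.
\end{align*}
In case 1), the group \eqref{group} is non-zero for $l=h+d-1$, for a
partition of length $h$ and a Griffiths semipositive bundle of rank
$h+1$.
\end{thm}

\begin{corol}\label{A}
One has $A(n,p,q)=d$ if $|p-q|\geq n/2$, and $A(n,p,q)<d$ if $p=q$.
Moreover, put $d'=\max\{n-p,n-q\}$ and $\varepsilon=p+q-n$. If
$d'\geq\varepsilon$, then
$$\min\Bigl\{d,\Bigl[\frac{d'-\varepsilon}{3}\Bigr]\Bigr\}
\leq A(n,p,q)\leq d.$$
\end{corol}

\begin{corol}\label{ample}
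If $|p-q|\geq hn/(h+1)$, there are an ample vector bundle $E$ of rank
$h+1$ on some $X$ of dimension $n$ and a partition $u$ of length $h$
with
$$H^{p,q}(X,\SSS_uE\otimes(\det E)^{h+d-1})\neq0.$$
\end{corol}

For globally generated bundles the answer is different, and it is not
symmetric in $p$ and $q$.

\begin{thm}\label{spanned}
If $E$ is globally generated and $u$ has length at most $h$, then
\eqref{group} vanishes for
$$l\geq\min\Bigl\{n-q,\Bigl[\frac{n-q+h}{2}\Bigr]\Bigr\}.$$
For all $n,p,q$ as in \eqref{group}, the least $l_0\geq0$ such that
$$H^{p,q}(X,E^{\otimes k}\otimes(\det E)^l\otimes L)=0$$
for all $l\geq l_0$, all $k$, and all $X,E,L$ with $E$ globally
generated, is $l_0=n-q$.
\end{thm}

Thus the value suggested by Demailly is not the answer in general, but
it is the best possible function of $h$ and $d$. We do not determine
the exact value of $A(n,p,q)$ in the band $|p-q|<n/2$. There we only
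have the bounds of Corollary \ref{A} and the examples of Proposition
\ref{triangular}.

For $p=n$, the bound $l(n,n,q,h)\leq h$ goes back to Griffiths \cite{G}
for $h=1$. Demailly \cite{D1} proved it in general and showed on
Grassmannians that it cannot be improved; see also the earlier example
of Peternell, Le Potier and Schneider \cite{PLS}. Manivel \cite{M}
proved $l(n,p,q,h)\leq h+n-p$. Laytimi and Nahm took up the problem
again in \cite{LN1}, and in \cite{LN2} they gave bounds symmetric in
$p$ and $q$ for hook partitions. We claim no novelty for the inequality
$l(n,p,q,h)\leq h+d$, which comes out of our proof of 2). The
contribution of this paper consists of the statements 1) and 2) and of
Theorem \ref{spanned}.

The induction through hook partitions in the Borel--Le Potier spectral
sequence is the method of \cite{M} and \cite{LN2}. We apply it to one
tensor factor at a time. Our examples are given by parallel forms, on
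Grassmannians when $p>q$ and on compact quotients of the dual bounded
symmetric domains when $p<q$.

\section{A Version for Products of Symmetric and Exterior Powers}

The vanishing statements above follow from two statements which are
better suited to induction. For Schur functors we refer to \cite{FH}.
We write $\tilde u$ for the transpose of a partition $u$, $|u|$ for its
weight, and $m^h$ for $h$ parts equal to $m$.

\begin{Def}
Let $\mathcal B$ be a set of nef vector bundles of positive rank on
$X$, all with determinant $\det E$. A {\it product of type $(h,z,l)$
over $\mathcal B$} is a bundle
$$N=\bigotimes_{i=1}^hS^{\alpha_i}E_i\otimes
\bigotimes_{j=1}^g\wedge^{f_j-z_j}F_j\otimes(\det E)^l,$$
where $E_i,F_j\in\mathcal B$, $f_j$ is the rank of $F_j$, the integers
$h,g,l,\alpha_i$ are non-negative, $0\leq z_j\leq f_j$, and
$z=\sum z_j$. We call $h+g$ the number of factors of $N$.
\end{Def}

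Tensor products and direct summands of nef bundles are nef
\cite[Section 6.2]{Laz}. So every such product is nef.

\begin{Not}
For integers $a,b,h\geq0$ we put
$$\theta(a,b)=\begin{cases}\min\{a,b\}&\mbox{if }a\neq b,\\
a-1&\mbox{if }a=b,\end{cases}\qquad
\psi(h,b)=\min\Bigl\{b,\Bigl[\frac{b+h}{2}\Bigr]\Bigr\}.$$
\end{Not}

\begin{thm}\label{prod}
Let $N$ be a product of type $(h,z,l)$ over $\{E\}$, and let
$p,q\leq n$. Then $H^{p,q}(X,N\otimes L)=0$
$$\mbox{for}\quad p+q-n>z\quad\mbox{and}\quad
l\geq h+\theta(n-p,n-q).$$
\end{thm}

\begin{thm}\label{prodgg}
Let $E$ be globally generated, let $N$ be a product of type $(h,z,l)$
over $\{E\}$, and let $p,q\leq n$. Then $H^{p,q}(X,N\otimes L)=0$
$$\mbox{for}\quad p+q-n>z\quad\mbox{and}\quad l\geq\psi(h,n-q).$$
\end{thm}

\begin{prop}
Theorems \ref{prod} and \ref{prodgg} imply the vanishing statements in
Theorems \ref{main} and \ref{spanned}.
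\end{prop}

\begin{proof}
If $u$ has length at most $h$, then $\SSS_uE\otimes(\det E)^l$ is a
direct summand of
$S^{u_1}E\otimes\cdots\otimes S^{u_h}E\otimes(\det E)^l$, which has
type $(h,0,l)$. The bundle $E^{\otimes k}\otimes(\det E)^l$ has type
$(k,0,l)$, and $\psi(k,n-q)\leq n-q$.
\end{proof}

\section{Preliminary Lemmas}

\begin{lem}\label{numbers}
Whenever the arguments are non-negative, we have
\begin{align*}
&1)\quad\theta(a,b)\geq0\quad\mbox{unless }a=b=0,\\
&2)\quad\theta(a-\mu,b-1)\leq\theta(a,b)-1\quad\mbox{for }\mu\geq1,\\
&3)\quad\psi(h+1,b-1)\leq\psi(h,b)\quad\mbox{and}\quad
\psi(h-1,b)\leq\psi(h,b),\\
&4)\quad0\leq\psi(h-1,b-i)\leq\psi(h,b)-1\quad\mbox{for }i\geq1.
\end{align*}
\end{lem}

\begin{proof}
Only 2) needs a comment. If $a\neq b$, the left hand side is at most
$\min\{a,b\}-1$. If $a=b$, it equals $a-2$ for $\mu=1$ and $a-\mu$ for
$\mu\geq2$.
\end{proof}

Let $F$ be a vector bundle of rank $f\geq1$, and let
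$\pi:\PP(F)\rightarrow X$ be the bundle of its one-dimensional
quotients. For $k\geq1$ put $c=\min\{k,f\}$ and consider the hooks
$$T_\mu(F,k)=\SSS_{(k-c+\mu+1,\,1^{c-\mu-1})}F,\qquad0\leq\mu<c.$$

\begin{lem}\label{bott}
The sheaves $\Omega^j_{\PP(F)/X}(k)$ have no higher direct images under
$\pi$. Their direct image is zero for $j\geq c$, and it is $T_\mu(F,k)$
for $j=c-1-\mu$. Moreover,

1) if $k\leq f$, then $T_0(F,k)=\wedge^kF$, and $T_\mu(F,k)$ is a direct
summand of $S^\mu F\otimes\wedge^{k-\mu}F$;

2) if $k=f+\alpha$ with $\alpha\geq0$, then
$T_0(F,k)=S^\alpha F\otimes\det F$, and $T_\mu(F,k)$ is a direct summand
of $S^{\alpha+\mu}F\otimes\wedge^{f-\mu}F$.
\end{lem}

\begin{proof}
By Bott's formula for projective space \cite{B}, there are no higher
direct images, and the direct image is $\SSS_{(k-j,1^j)}F$ for $j<c$ and
zero otherwise. By Pieri's rule, $\SSS_{(\alpha+1,1^{\beta-1})}F$ is a
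direct summand of $S^\alpha F\otimes\wedge^\beta F$.
\end{proof}

The next lemma increases $n-p$ and $n-q$ in an example without changing
$p+q-n$.

\begin{lem}\label{padding}
Suppose that
$$H^{n_0-a_0,\,n_0-b_0}(X_0,\SSS_uE_0\otimes(\det E_0)^l\otimes L_0)
\neq0,$$
where $\dim X_0=n_0$ and $L_0$ is ample. Let $a\geq a_0$, $b\geq b_0$
and $n=n_0+(a-a_0)+(b-b_0)$. Then
$$H^{n-a,\,n-b}(X,\SSS_uE\otimes(\det E)^l\otimes L)\neq0$$
for some $X$ of dimension $n$, an ample $L$, and a pull-back $E$ of
$E_0$.
\end{lem}

\begin{proof}
Let $C$ be a curve of genus $2$. Then $K_C$ is ample, and both
$H^{1,0}(C,K_C)$ and $H^{0,1}(C,K_C)$ are non-zero. Take
$X=X_0\times C^{\,n-n_0}$ and
$L=L_0\boxtimes K_C\boxtimes\cdots\boxtimes K_C$. In the K\"unneth
formula, use $H^{0,1}$ on $a-a_0$ of the curves and $H^{1,0}$ on the
other $b-b_0$.
\end{proof}

\section{The Borel--Le Potier Filtration}

\begin{Def}
A {\it tower} is a finite sequence, possibly empty,
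$$\tau=((F_1,k_1),\ldots,(F_t,k_t)),$$
where $F_i$ is a nef bundle of rank $f_i\geq1$ on $X$ and $k_i\geq1$. We
attach to it the variety
$Y_\tau=\PP(F_1)\times_X\cdots\times_X\PP(F_t)$, the line bundle
$\OOO(\tau)=\OOO(k_1,\ldots,k_t)$, and the integers
$$c(\tau)=\sum_i(\min\{k_i,f_i\}-1),\qquad
z(\tau)=\sum_i\max\{f_i-k_i,0\}.$$
For a vector bundle $N$ on $X$ we define, omitting pull-backs,
$$H^{p,q}_\tau(N)=H^{p+c(\tau),\,q}(Y_\tau,\OOO(\tau)\otimes N\otimes L).$$
\end{Def}

For the empty tower this is $H^{p,q}(X,N\otimes L)$. A short exact
sequence of vector bundles on $X$ gives a long exact sequence of the
groups $H^{p,\bullet}_\tau$. Note also that
\begin{equation}\label{dim}
\dim Y_\tau=n+c(\tau)+z(\tau).
\end{equation}

\begin{lem}\label{nakano}
If $l\geq0$ and $p+q-n>z(\tau)$, then $H^{p,q}_\tau((\det E)^l)=0$.
\end{lem}

\begin{proof}
The line bundle $\OOO(\tau)$ is nef, and it is ample relative to $X$. So
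$\OOO(\tau)\otimes L^m$ is ample for large $m$, and so is its product
with $\OOO(\tau)^{m-1}$. Hence $\OOO(\tau)\otimes(\det E)^l\otimes L$ is
ample. By \eqref{dim}, the Kodaira--Akizuki--Nakano theorem \cite{AN}
applies.
\end{proof}

\begin{prop}\label{step}
Let $\tau'$ be obtained from $\tau$ by appending $(F,k)$, and write
$T_\mu=T_\mu(F,k)$.

1) If $H^{p+\mu,q}_\tau(T_\mu\otimes N)=0$ for all $\mu\geq0$, then
$H^{p,q}_{\tau'}(N)=0$.

2) If $H^{p,q}_{\tau'}(N)=0$, and
$H^{p+\mu,q+1}_\tau(T_\mu\otimes N)=0$ for all $\mu\geq1$, then
$H^{p,q}_\tau(T_0\otimes N)=0$.
\end{prop}

\begin{proof}
Put $Y=Y_\tau$ and $Y'=Y_{\tau'}$, and let $\pi:Y'\rightarrow Y$ be the
projection. With $c$ as in Lemma \ref{bott}, let
$P=p+c(\tau')=p+c(\tau)+c-1$. The subbundles
$\pi^*\Omega^i_Y\wedge\Omega^{P-i}_{Y'}$ form a decreasing filtration of
$\Omega^P_{Y'}$, with graded pieces
$\pi^*\Omega^i_Y\otimes\Omega^{P-i}_{Y'/Y}$.

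Twist by $\OOO(k)$ and apply Lemma \ref{bott}. We find that
$\Omega^P_{Y'}(k)$ has no higher direct images, and that its direct
image $\mathcal G$ has a decreasing filtration with graded pieces
$$\Omega_Y^{p+c(\tau)+\mu}\otimes T_\mu,\qquad0\leq\mu<c.$$
By the Leray spectral sequence,
$$H^{p,q}_{\tau'}(N)=H^q(Y,\mathcal G\otimes\OOO(\tau)\otimes N\otimes L).$$
This gives 1). The piece $\mu=0$ is a quotient of $\mathcal G$, so there
is an exact sequence
$$0\longrightarrow\mathcal G_1\longrightarrow\mathcal G\longrightarrow
\Omega_Y^{p+c(\tau)}\otimes T_0\longrightarrow0,$$
where $\mathcal G_1$ is filtered by the pieces with $\mu\geq1$. Tensor
it with $\OOO(\tau)\otimes N\otimes L$. Under the hypotheses of 2), the
middle term has no $H^q$ and the left term has no $H^{q+1}$. This
gives 2).
\end{proof}

\begin{corol}\label{start}
We have $H^{p,q}_\tau(N)=0$ if $p>n$ or $q>n$. If $N$ is nef, we also
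have $H^{n,n}_\tau(N)=0$.
\end{corol}

\begin{proof}
For the empty tower the first assertion is clear. The second follows
from Serre duality, since the dual of the ample bundle $N\otimes L$ has
no non-zero section. The bundles $T_\mu$ are nef, so both assertions
pass from $\tau$ to $\tau'$ by Proposition \ref{step} 1).
\end{proof}

\section{Proof of the Vanishing Theorems}

\begin{proof}[Proof of Theorem \ref{prod}]
We show that $H^{p,q}_\tau(N)=0$ for every tower $\tau$ and every
product $N$ of type $(h,z,l)$ over $\{E\}$ such that
\begin{equation}\label{hyp}
p+q-n>z(\tau)+z,\qquad l\geq h+\theta(n-p,n-q).
\end{equation}
We use induction on $n-q$ and, for fixed $q$, on the number of factors
of $N$. The cases $p>n$, $q>n$ and $p=q=n$ are covered by Corollary
\ref{start}, without any condition. We exclude them, so that
$\theta(n-p,n-q)\geq0$. Factors $\wedge^0E$ may be deleted. If $N$ has
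no factors, Lemma \ref{nakano} applies.

\medskip

{\it First case: $N$ has an exterior factor.} Write
$N=\wedge^kE\otimes N'$ with $1\leq k\leq e$. Append $(E,k)$ to $\tau$,
so that $N=T_0\otimes N'$.

The product $N'$ has fewer factors than $N$ and has type
$(h,z-e+k,l)$, while $z(\tau')=z(\tau)+e-k$. Hence
$H^{p,q}_{\tau'}(N')=0$ by induction.

For $\mu\geq1$, Lemma \ref{bott} 1) shows that $T_\mu\otimes N'$ is a
direct summand of a product of type $(h+1,z+\mu,l)$. In bidegree
$(p+\mu,q+1)$ this product satisfies the first inequality of
\eqref{hyp}. It satisfies the second by Lemma \ref{numbers} 2), unless
$p+\mu>n$ or $q+1>n$. In all cases
$H^{p+\mu,q+1}_\tau(T_\mu\otimes N')=0$. Proposition \ref{step} 2) now
gives $H^{p,q}_\tau(N)=0$.

\medskip

{\it Second case: $N$ has a symmetric factor.} Then $l\geq h\geq1$, and
we can write $N=S^\alpha E\otimes\det E\otimes N'$. Append
$(E,e+\alpha)$ to $\tau$, so that again $N=T_0\otimes N'$.

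The product $N'$ has fewer factors and has type $(h-1,z,l-1)$, while
$z(\tau')=z(\tau)$. Hence $H^{p,q}_{\tau'}(N')=0$.

For $\mu\geq1$, Lemma \ref{bott} 2) shows that $T_\mu\otimes N'$ is a
direct summand of a product of type $(h,z+\mu,l-1)$. As in the first
case, Lemma \ref{numbers} 2) and the induction hypothesis give
$H^{p+\mu,q+1}_\tau(T_\mu\otimes N')=0$. We conclude by Proposition
\ref{step} 2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{prodgg}]
Choose a surjection $V\otimes\OOO_X\rightarrow E$ with $\dim V>e$, and
let $F$ be the dual of its kernel. We have exact sequences
$$0\rightarrow F^*\rightarrow V\otimes\OOO_X\rightarrow E\rightarrow0,
\qquad
0\rightarrow E^*\rightarrow V^*\otimes\OOO_X\rightarrow F\rightarrow0.$$
So $F$ is globally generated, $\det F=\det E$, and $E$ and $F$ play
symmetric roles. Let $f$ be the rank of $F$.

We show, by the same double induction, that $H^{p,q}_\tau(N)=0$ for
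every tower $\tau$ and every product $N$ of type $(h,z,l)$ over
$\{E,F\}$ such that
\begin{equation}\label{hypgg}
p+q-n>z(\tau)+z,\qquad l\geq\psi(h,n-q).
\end{equation}
The cases $p>n$ and $q>n$, and the case without factors, are as before.
So is the case of an exterior factor, with Lemma \ref{numbers} 3) in
place of Lemma \ref{numbers} 2).

Suppose that $N$ has a symmetric factor, say $N=S^\alpha E\otimes N'$.
The Koszul complex
$$\cdots\rightarrow\wedge^2F^*\otimes S^{\alpha-2}V\rightarrow
F^*\otimes S^{\alpha-1}V\rightarrow S^\alpha V\otimes\OOO_X\rightarrow
S^\alpha E\rightarrow0$$
is exact. It is therefore enough to show that
$$H^{p,q+i}_\tau(\wedge^iF^*\otimes N')=0\qquad\mbox{for }0\leq i\leq f.$$

For $i=0$ this holds by induction, since $N'$ has fewer factors and has
type $(h-1,z,l)$. For $i>n-q$ it holds by Corollary \ref{start}.

Let $1\leq i\leq n-q$. By Lemma \ref{numbers} 4) we have
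$l-1\geq\psi(h-1,n-q-i)\geq0$. Since
$\wedge^iF^*=\wedge^{f-i}F\otimes(\det E)^{-1}$, the bundle
$\wedge^iF^*\otimes N'$ is a product of type $(h-1,z+i,l-1)$. It
satisfies \eqref{hypgg} in bidegree $(p,q+i)$, so the induction
hypothesis applies.
\end{proof}

\section{Sharpness of the Bounds}

Fix integers $e,m\geq1$. We use two manifolds of dimension $n_0=em$. On
each of them we define hermitian holomorphic bundles $E$ and $W$ of
ranks $e$ and $m$.

Let $X^+$ be the Grassmannian of $e$-dimensional quotients of
$\CC^{e+m}$. Let $E$ be the universal quotient and $W$ the dual of the
universal subbundle, with the metrics induced by the standard hermitian
form. Then $T_{X^+}=E\otimes W$.

Now give $\CC^{e+m}$ a hermitian form of signature $(e,m)$, and let $D$
be the bounded symmetric domain of positive definite $e$-dimensional
subspaces. By Borel's theorem \cite{Bo}, $SU(e,m)$ contains a torsion
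free cocompact lattice $\Gamma$. Put $X^-=\Gamma\backslash D$. Let $E$
be the tautological subbundle and let $W=(\CC^{e+m}/E)^*$, with the
metrics induced by the form and by its negative, respectively. Both
bundles descend to $X^-$, and $\Omega^1_{X^-}=E\otimes W$.

The following facts hold on both manifolds. The metric of $E\otimes W$
is invariant, so it defines a K\"ahler metric. There is an isometric
isomorphism $\det W\simeq\det E$. The line bundle $L=\det E$ is ample,
since $L^{e+m}$ is $K_{X^+}^{-1}$ or $K_{X^-}$, respectively. In
particular $X^-$ is projective.

Finally, $E$ is Griffiths semipositive, hence nef. On $X^+$ it is a
quotient of a flat unitary bundle. On $X^-$ it is a subbundle of a flat
bundle whose orthogonal complement is negative definite. This reverses
the sign of the second fundamental form term in the curvature formula,
as for the Hodge bundle of a variation of Hodge structure \cite{G2}.

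\begin{prop}\label{parallel}
Let $1\leq h\leq e$, and let $v$ be a partition of length at most $e-h$
with $v_1\leq m$. Put $w=(m^h,v_1,v_2,\ldots)$. Let $y$ be a partition
such that $\SSS_w$ occurs in $\SSS_y\otimes\SSS_v$, and put
$N=\SSS_yE\otimes(\det E)^h$. Then
$$H^{n_0-|v|,\,n_0-|w|}(X^+,N)\neq0,\qquad
H^{n_0-|w|,\,n_0-|v|}(X^-,N)\neq0.$$
\end{prop}

\begin{proof}
By Cauchy's formula, $\SSS_vE\otimes\SSS_{\tilde v}W$ is a direct
summand of $\wedge^{|v|}(E\otimes W)$, and similarly for $w$. We have
$\tilde w_i=\tilde v_i+h$ for $1\leq i\leq m$, so
$$\SSS_{\tilde w}W=\SSS_{\tilde v}W\otimes(\det W)^h.$$
The trivial bundle is a direct summand of
$\SSS_{\tilde v}W\otimes(\SSS_{\tilde v}W)^*$, and by assumption
$\SSS_yE$ is a non-zero direct summand of $\SSS_wE\otimes(\SSS_vE)^*$.
Using $\det W\simeq\det E$, we get an injection
$$\iota:N\longrightarrow\wedge^{|w|}(E\otimes W)\otimes
\wedge^{|v|}(E\otimes W)^*.$$
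It is composed of maps of representations of the structure group and of
a holomorphic isometry. So it is parallel for the Chern connections.

The K\"ahler metric identifies the holomorphic tangent bundle with the
bundle of $(0,1)$-forms, compatibly with the connections. Thus $\iota$
is a non-zero parallel form with values in $N^*$. Its type is
$(|v|,|w|)$ on $X^+$ and $(|w|,|v|)$ on $X^-$. On a K\"ahler manifold
the operators $\bar\partial$ and $\bar\partial^*$ factor through the
covariant derivative, so $\iota$ is harmonic. By Hodge theory,
$$H^{|v|,|w|}(X^+,N^*)\neq0,\qquad H^{|w|,|v|}(X^-,N^*)\neq0.$$
Serre duality gives the result.
\end{proof}

\begin{prop}\label{example}
Let $p,q\leq n$ and $\varepsilon=p+q-n\geq1$, and let $d\leq d'$ be the
numbers $n-p$ and $n-q$ in increasing order. Let $h\geq1$ and $j\geq0$
satisfy
$$j\leq d,\qquad h(2j+\varepsilon)+j\leq d'.$$
Put $u=((j+\varepsilon)^{h-1},\varepsilon)$. Then
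$$H^{p,q}(X,\SSS_uE\otimes(\det E)^{h+j-1}\otimes L)\neq0$$
for some $X$ of dimension $n$, some ample $L$, and some Griffiths
semipositive $E$ of rank $h+1$. If $p\geq q$, then $E$ can be chosen
globally generated.
\end{prop}

\begin{proof}
Take $e=h+1$, $m=2j+\varepsilon$ and
$$v=(j),\qquad w=(m^h,j),\qquad y=(m^{h-1},m-j,j).$$
Since $m-j\geq j$, the sequence $y$ is a partition. The partition $w$
arises from $y$ by adding $j$ boxes to row $h$. So Pieri's rule allows
us to apply Proposition \ref{parallel}. We have
$\SSS_yE=\SSS_uE\otimes(\det E)^j$, and therefore
$$N=\SSS_uE\otimes(\det E)^{h+j-1}\otimes L.$$
Moreover $|v|=j\leq d$, $|w|=hm+j\leq d'$, and
$$n_0-|v|-|w|=m-2j=\varepsilon=n-d-d'.$$
Now apply Lemma \ref{padding}, to $X^+$ if $p\geq q$ and to $X^-$ if
$p<q$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
We have $d'-d=|p-q|$ and $2d+\varepsilon=n-|p-q|$. So the hypothesis of
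Proposition \ref{example} with $j=d$ reads
$$h(n-|p-q|)\leq|p-q|.$$
This is the hypothesis of 1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{A}]
The first two assertions and the upper bound follow from Theorem
\ref{main}, where 1) is used with $h=1$. For the lower bound, apply
Proposition \ref{example} with $h=1$ and
$j=\min\{d,[(d'-\varepsilon)/3]\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ample}]
Take the example of Theorem \ref{main} 1), and let
$t=|u|+(h+1)(h+d-1)$, a positive integer. By the Bloch--Gieseker lemma
\cite[Theorem 4.1.10]{Laz}, there are a smooth projective $X'$, a finite
surjective map $\phi:X'\rightarrow X$ and a line bundle $M$ with
$M^t=\phi^*L$. The bundle $E'=\phi^*E\otimes M$ is ample, and
$$\SSS_uE'\otimes(\det E')^{h+d-1}=
\phi^*\bigl(\SSS_uE\otimes(\det E)^{h+d-1}\otimes L\bigr).$$
The trace map makes $\Omega^p_X$ a direct summand of
$\phi_*\Omega^p_{X'}$. So $\phi^*$ is injective on Dolbeault cohomology.
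\end{proof}

\begin{proof}[End of the proof of Theorem \ref{spanned}]
Let $b=n-q$ and $\varepsilon=p+q-n$. For $b=0$ there is nothing left to
prove. For $b\geq1$ take $X_0=\PP^{b+\varepsilon}$, the globally
generated bundle $E_0=T_{X_0}(-1)$, and $L_0=\OOO(1)=\det E_0$. Then
$$\wedge^bE_0\otimes(\det E_0)^{b-1}\otimes L_0=\wedge^bT_{X_0},$$
$$H^{b+\varepsilon,\,\varepsilon}(X_0,\wedge^bT_{X_0})=
H^\varepsilon(X_0,\Omega^\varepsilon_{X_0})\neq0.$$
Apply Lemma \ref{padding} with $a_0=0$, $a=n-p$ and $b_0=b$. Since
$\wedge^bE$ is a direct summand of $E^{\otimes b}$, the exponent $b-1$
does not suffice.
\end{proof}

The choice $h=1$, $j=0$ on $X^-$ gives a nef bundle of rank $2$ with
$H^{m,2m}(X^-,S^mE\otimes L)\neq0$, where $2m=\dim X^-$. By Theorem
\ref{spanned}, no globally generated bundle has this property. So for
$p<q$ the bound of Theorem \ref{main} could not have been shown to be
sharp with globally generated examples alone.

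The same construction gives lower bounds for larger values of $p+q-n$
than those allowed in Corollary \ref{A}.

\begin{prop}\label{triangular}
Let $k,s\geq1$ and $l\geq0$. If
$$p+q-n=sk,\qquad d\geq l\binom{s+1}{2},\qquad
d'\geq k+l\binom{s+2}{2},$$
then $H^{p,q}(X,S^kE\otimes(\det E)^l\otimes L)\neq0$ for some $X$ of
dimension $n$, some ample $L$, and some Griffiths semipositive $E$ of
rank $s+1$. In particular $A(n,p,q)\geq l$.
\end{prop}

\begin{proof}
Take $h=1$, $e=s+1$, $m=k+l(s+1)$ and
$$v=(ls,l(s-1),\ldots,l),\qquad y=(k+l,l^s).$$
Then $w=y+v$, so $\SSS_w$ occurs in $\SSS_y\otimes\SSS_v$, and
$N=S^kE\otimes(\det E)^l\otimes L$. We compute
$$|v|=l\binom{s+1}{2},\qquad|w|=k+l\binom{s+2}{2},\qquad
n_0-|v|-|w|=sk.$$
We conclude by Proposition \ref{parallel} and Lemma \ref{padding}.
\end{proof}

\end{document}
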